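# Unbroken translations in inequivalent representations of group field theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when a representation of the Weyl algebra of group field theory breaks translation symmetry. For $SU(2)$, $SL(2,\mathbb R)$ and $SL(2,\mathbb C)$, with or without the closure constraint, we exhibit two translations such that any continuous factor representation is fully symmetric once these two are unbroken. For $SU(2)$ we characterize exactly which translations are forced by a given unbroken set, and we realize every closed subgroup of the effective translation group as the unbroken group of non-Fock pure states. We also classify the symmetric coherent representations. For $SU(2)$ only the Fock representation is symmetric. For the non-compact groups, a coherent representation with a dense set of unbroken translations is that of a constant condensate.

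## Introduction

In group field theory (GFT), quanta of geometry are excitations of a field on a product of groups [2]. A phase with infinitely many quanta corresponds to a non-Fock representation of the field algebra. One of the first things to ask about such a phase is which symmetries survive in it.

Kegeles, Oriti and Tomlin [1] introduced the Weyl algebra of GFT over $SU(2)^n$. Using the coherent states of [3,4], they constructed non-Fock representations from Dirac measures and showed that these break translation symmetry. They also showed that an exactly invariant coherent state is Fock. They left open a fuller symmetry analysis and the treatment of non-compact groups. Gibbs states and thermal squeezed states were later studied in this framework [5,6]. We know of no earlier work that determines the unbroken translations of general GFT representations.

In this paper we pass from Dirac states to all continuous factor states, and we include the Lorentz groups in three and four dimensions. We prove the following.

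1. Two explicit translations decide whether the symmetry is broken (Theorem 6).
2. For $SU(2)$, a set of unbroken translations forces a further one exactly when an operator inequality holds. It forces the full symmetry exactly when it carries a measure with a spectral gap (Theorem 13). Every closed subgroup containing the kernel of the action occurs as an unbroken group (Corollary 11).
3. For $SU(2)$, every non-Fock coherent state breaks the symmetry (Theorem 15). For the non-compact groups, the coherent sectors whose unbroken group is dense are exactly the constant condensates (Theorem 19).

These statements do not follow from continuity, because unbroken groups need not be closed.

Our main tools are Powers' criterion for quasi-equivalence [7], the Powers–Størmer inequality [8], and the local spectral gap theorem of Boutonnet, Ioana and Salehi Golsefidy [9], which extends work of Bourgain and Gamburd [10]. The principle that a spectral gap obstructs non-trivial maps into tail equivalence relations comes from ergodic theory [11]. For related descriptive set theory of pure states see [12]. The duality argument in Theorem 13 is modelled on the theory of sets of absolute convergence on the circle (see [13]).

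Section I sets up the algebra and the comparison of states. Section II contains the results, and Section III discusses their meaning.

### Notation

Throughout, $G$ is $SU(2)$, $SL(2,\mathbb R)$ or $SL(2,\mathbb C)$, and $M=G^n$ with $n\ge2$. The $i$-th factor of $M$ is $G_i$, and the diagonal subgroup is $\Delta$.

We put $X=M$ without the closure constraint and $X=M/\Delta$ with it. In the second case the coordinates $u_i=x_ix_n^{-1}$ identify $X$ with $G^{n-1}$, and $y\in M$ acts by $u_i\mapsto y_iu_iy_n^{-1}$. Since $G$ is unimodular, the Haar measure of $G^{n-1}$ is invariant. No integral over $\Delta$ is therefore needed when $G$ is non-compact.

The kernel $Z$ of the action on $X$ is trivial without the constraint and is $\{\pm1\}$ with it. We write $(\lambda_yf)(p)=f(y^{-1}p)$. Hilbert space norms are denoted by $\|\cdot\|$.

## I. Group field theory

### A. The Weyl algebra

Let $\mathcal S=C_c^\infty(X)\subset L^2(X)$. The Weyl algebra $\mathfrak A$ is generated by unitaries $W(f)$, $f\in\mathcal S$, with
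$$W(f)W(g)=e^{-\frac i2\operatorname{Im}(f,g)}W(f+g).$$
Translations act by $\alpha_y(W(f))=W(\lambda_yf)$. For $G=SU(2)$, the two choices of $X$ give the two algebras of [1].

### B. Algebraic states

For a state $\omega$ we write $\pi_\omega$ for its GNS representation and put $\omega_y=\omega\circ\alpha_y$. Quasi-equivalence is denoted by $\approx$.

We use three standard facts [14, §2.4]. Two factor states are either quasi-equivalent or disjoint. Disjoint states are at norm distance 2. All normal states of a factor representation are quasi-equivalent.

**Definition 1.** A state $\omega$ is *continuous* if $f\mapsto\omega(W(f))$ is sequentially continuous on $\mathcal S$. Its *unbroken group* is
$$H_\omega=\{y\in M:\ \omega_y\approx\omega\}.$$

For a pure state, $y\in H_\omega$ means that $\alpha_y$ is unitarily implemented in $\pi_\omega$, which is the notion used in [1]. In general $H_\omega$ is a subgroup, and
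$$\omega_x\approx\omega_y\iff xy^{-1}\in H_\omega .$$

If $\omega$ is continuous, the Weyl relations show that $f\mapsto\pi_\omega(W(f))$ is strongly sequentially continuous. Hence $\pi_\omega$ acts on a separable space. Moreover $y\mapsto\omega_y(A)$ is continuous for each $A\in\mathfrak A$.

**Lemma 2.** *Let $\omega$ be a continuous factor state. Then $H_\omega$ is $\sigma$-compact. If $L\subset M$ is a closed connected subgroup, then either $L\subset H_\omega$ or $L\cap H_\omega$ is Haar null in $L$.*

*Proof.* Let $\{\phi_j\}$ be a countable norm-dense set of normal states of $\pi_\omega$. By the facts above,
$$H_\omega=\bigcup_j\{y:\|\omega_y-\phi_j\|\le1\}.$$
These sets are closed, because the norm is a supremum of continuous functions of $y$. By Steinhaus' theorem, a subgroup of $L$ of positive measure is open, and so equals $L$. ∎

### C. Comparison of states

Choose finite-dimensional complex subspaces $0=\mathcal S_0\subset\mathcal S_1\subset\cdots$ whose union is sequentially dense in $\mathcal S$. For $k<m$, let $\mathcal S_{k,m}$ be the orthogonal complement of $\mathcal S_k$ in $\mathcal S_m$, and let $\mathfrak A_{k,m}$ be its Weyl algebra. Put
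$$d_{k,m}(\omega,\omega')=\big\|(\omega-\omega')|_{\mathfrak A_{k,m}}\big\|,\qquad d_k=\sup_m d_{k,m}.$$
The quantity $d_{k,m}$ increases with $m$, and $d_k$ decreases with $k$. The next lemma is Powers' criterion [7], adapted to the Weyl algebra.

**Lemma 3.** *Let $\omega,\omega'$ be continuous factor states. If $\omega\approx\omega'$, then $d_k(\omega,\omega')\to0$. Otherwise $d_k(\omega,\omega')=2$ for all $k$.*

*Proof.* In $\pi_\omega\oplus\pi_{\omega'}$, let $\mathfrak M$, $\mathfrak N_k$ and $\mathfrak T_k$ be the von Neumann algebras generated by $\mathfrak A$, $\mathfrak A_{0,k}$ and $\bigcup_m\mathfrak A_{k,m}$. By the Stone–von Neumann theorem, $\mathfrak N_k$ is a type I factor. It commutes with $\mathfrak T_k$, and by continuity the two generate $\mathfrak M$. Hence $\mathfrak M\cong\mathfrak N_k\bar\otimes\mathfrak T_k$ and $\mathfrak T_k=\mathfrak N_k'\cap\mathfrak M$.

The $\mathfrak N_k$ together generate $\mathfrak M$, so $\bigcap_k\mathfrak T_k$ is the centre of $\mathfrak M$. By Kaplansky's density theorem, $d_k$ is the norm of $\omega-\omega'$ on $\mathfrak T_k$.

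If the states are disjoint, the operator $1\oplus(-1)$ is central, and so $d_k=2$. If they are quasi-equivalent, $\mathfrak M$ is a factor. Choose contractions $T_k\in\mathfrak T_k$ with $|(\omega-\omega')(T_k)|\ge d_k-1/k$. A weak cluster point $T$ of this sequence is central, hence scalar. Therefore $\lim d_k\le|(\omega-\omega')(T)|=0$. ∎

For a fixed $\omega$ we abbreviate $d_{k,m}(x,y)=d_{k,m}(\omega_x,\omega_y)$, and similarly for $d_k$. These functions are lower semicontinuous on $M\times M$.

**Lemma 4.** *Let $\omega$ be continuous. For $k<m$ there is a Borel map $F_{k,m}$ from $M$ to the unit sphere of a separable Hilbert space such that*
$$\tfrac14\,d_{k,m}(x,y)^2\le\|F_{k,m}(x)-F_{k,m}(y)\|^2\le d_{k,m}(x,y).\tag{1}$$

*Proof.* On $\mathfrak A_{k,m}$, the state $\omega_x$ is given by a density matrix $\varrho(x)$ on the Fock space over $\mathcal S_{k,m}$. By irreducibility, $d_{k,m}(x,y)=\|\varrho(x)-\varrho(y)\|_1$.

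Let $F_{k,m}(x)=\varrho(x)^{1/2}$, regarded as a Hilbert–Schmidt operator. The right inequality in (1) is that of Powers and Størmer [8]. The left one follows from the Cauchy–Schwarz inequality and
$$2(A^2-B^2)=(A-B)(A+B)+(A+B)(A-B).$$

The trace class is separable, and $x\mapsto\|\varrho(x)-\tau\|_1$ is lower semicontinuous for each $\tau$ in it. So $\varrho$ is Borel, and hence so is $F_{k,m}$. ∎

## II. States and representations

### A. Breaking of translation symmetry

We use the following case of [9, Theorem A]. Let $\Lambda\subset G$ be a dense subgroup of matrices with algebraic entries, and let $B\subset G$ be a compact neighbourhood of the identity. Then there are a finite set $S\subset\Lambda$ and a constant $C$ such that
$$\|u\|_{L^2(B)}\le C\sum_{g\in S}\|u(g^{-1}\cdot)-u\|_{L^2(B)}$$
for all $u\in L^2(G)$ with $\int_Bu=0$.

Subtract the mean, square, and sum over an orthonormal basis. For every bounded Borel map $F$ from $G$ to a separable Hilbert space, this gives
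$$\int_B\int_B\|F(x)-F(y)\|^2dx\,dy\le C'\sum_{g\in S}\int_B\|F(g^{-1}x)-F(x)\|^2dx,\tag{2}$$
with $C'$ independent of $F$.

**Proposition 5.** *Let $\omega$ be a continuous factor state. If $H_\omega$ contains a dense subgroup of $G_i$ with algebraic entries, then $G_i\subset H_\omega$.*

*Proof.* Apply (2) to the restriction of $F_{k,m}$ to $G_i$. Use (1) on both sides and let $m\to\infty$. By monotone convergence,
$$\int_B\int_Bd_k(x,y)^2dx\,dy\le4C'\sum_{g\in S}\int_Bd_k(g^{-1}x,x)\,dx .$$
Since $S\subset H_\omega$, Lemma 3 and dominated convergence show that the right side tends to zero.

Suppose $G_i\not\subset H_\omega$. By Lemma 2, $xy^{-1}\notin H_\omega$ for almost every pair $x,y\in G_i$. By Lemma 3 the left side then equals $4|B|^2$ for every $k$, which is a contradiction. ∎

We now define the two test translations. Put
$$Q=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad P=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad Y=\beta Q+\gamma P .$$
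Here $(\beta,\gamma)$ is $(0,i)$ for $SU(2)$, $(\sqrt2,1)$ for $SL(2,\mathbb R)$, and $(\sqrt{1+2i},\,1+i)$ for $SL(2,\mathbb C)$. In each case $Y$ lies in the Lie algebra of $G$ and $Y^2=-1$.

Choose distinct odd primes $p_1,\dots,p_n$, and set
$$r_i=e^{2\pi Q/p_i},\qquad s=\tfrac15(3+4Y),\qquad a=(r_1,\dots,r_n),\qquad b=(s,\dots,s).$$
All these matrices have algebraic entries.

**Theorem 6.** *Let $\omega$ be a continuous factor state. If $a,b\in H_\omega$, then $H_\omega=M$. Otherwise $H_\omega$ is Haar null in $M$.*

*Proof.* We first show that $r_i$ and $s$ generate a dense subgroup of $G$. Let $\mathfrak l$ be the Lie algebra of its closure. We have $s=e^{\vartheta Y}$ with $2\cos\vartheta=6/5$. This is not an algebraic integer, so $\vartheta/\pi$ is irrational and $Y\in\mathfrak l$.

Conjugation by $r_i$ fixes $Q$ and sends $P$ to $\cos(4\pi/p_i)P+\sin(4\pi/p_i)QP$. Averaging $Y$ over the powers of $r_i$ gives $\beta Q\in\mathfrak l$. Hence $\mathfrak l$ contains
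$$\gamma P,\qquad\gamma QP,\qquad[\gamma QP,\gamma P]=2\gamma^2Q .$$
For the two three-dimensional groups, these elements span the Lie algebra. For $SL(2,\mathbb C)$, the elements $\beta Q$ and $\gamma^2Q$ span $\mathbb CQ$ over $\mathbb R$. Brackets with $\mathbb CQ$ then give $\mathbb C\,QP$ and $\mathbb CP$. This proves density.

Now let $a,b\in H_\omega$. By the Chinese remainder theorem, some power of $a$ has $r_i$ in position $i$ and the identity elsewhere. Conjugating it by powers of $b$, we see that $H_\omega\cap G_i$ contains the group $\Lambda_i$ generated by all $s^kr_is^{-k}$, $k\in\mathbb Z$.

Both $r_i$ and $s$ normalize $\Lambda_i$. Its closure is therefore a non-central normal subgroup of $G_i$, and so equals $G_i$. Proposition 5 gives $G_i\subset H_\omega$ for every $i$. The last assertion follows from Lemma 2. ∎

**Remark 7.** The factor hypothesis is necessary. Take a Dirac state (Remark 16) and form a convex combination, with positive weights, of all its translates by the countable group $\langle a,b\rangle$. The unbroken group of this state contains $a$ and $b$ but is not $M$.

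### B. Explicit representations

In Sections II B–D we take $G=SU(2)$. Let $\Psi$ be the set of functions
$$\psi(y)=\|\sigma_y\xi-\xi\|^2,$$
where $\sigma$ is a continuous unitary representation of $M/Z$ and $\xi$ is a vector in it. Direct sums show that $\Psi$ is a convex cone. If $\xi_0$ is the invariant component of $\xi$, then
$$\int_M\psi(y)\,dy=2\|\xi-\xi_0\|^2.\tag{3}$$

**Lemma 8.** *Let $\psi_k\in\Psi$. If $\sum_k\psi_k$ is finite on a closed subgroup $L$, then it is bounded on $L$.*

*Proof.* The function $\ell=(\sum_k\psi_k)^{1/2}$ is lower semicontinuous and satisfies $\ell(xy)\le\ell(x)+\ell(y)$. By Baire's theorem it is bounded on a non-empty open subset of $L$. Finitely many translates of this subset cover $L$. ∎

The irreducible representations of $M$ are $V_{\mathbf j}=V_{j_1}\otimes\dots\otimes V_{j_n}$. Let $\mathcal E_{\mathbf j}\subset\mathcal S$ be the corresponding isotypic subspace of $L^2(X)$, which is finite-dimensional.

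Without the closure constraint, every $\mathcal E_{\mathbf j}$ is non-zero. With it, $\mathcal E_{\mathbf j}\ne0$ exactly when $\sum j_i\in\mathbb Z$ and $2\max j_i\le\sum j_i$. In that setting $V_{\mathbf j}$ is trivial on $Z$ exactly when $\sum j_i\in\mathbb Z$.

**Lemma 9.** *Let $V_{\mathbf j}$ be trivial on $Z$, and let $J\ge\max j_i+2$ be an integer. Then $V_{\mathbf j}$ occurs in the three-particle space over the modes whose largest spin lies in $[J,J+3]$.*

*Proof.* Let $\epsilon_i\in\{0,\frac12\}$ be the fractional part of $j_i$. Consider the three distinct labels
$$(J,\dots,J),\qquad(J+1,\dots,J+1),\qquad(J+2+\epsilon_1,\dots,J+2+\epsilon_n).$$
All three occur in $L^2(X)$. For $n=2$ with the constraint, this uses $\epsilon_1=\epsilon_2$. Their isotypic spaces are orthogonal, so the tensor product of these spaces embeds in the symmetric three-particle space.

The integer $l=J+2+\epsilon_i+j_i$ lies between $1$ and $2J+1$. The Clebsch–Gordan rule gives $V_l\subset V_J\otimes V_{J+1}$ and $V_{j_i}\subset V_l\otimes V_{J+2+\epsilon_i}$. Apply this in each factor. ∎

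**Theorem 10.** *For every sequence $\psi_k\in\Psi$ there are continuum many pairwise inequivalent continuous pure states $\omega$, none of them Fock, with*
$$H_\omega=\Big\{y\in M:\ \sum_k\psi_k(y)<\infty\Big\}.$$

*Proof.* Decompose each $\psi_k$ into irreducible components. Split each component into finitely many equal terms whose vectors have squared norm at most $\frac12$. Add infinitely many terms coming from invariant vectors of squared norm $\frac12$; these terms vanish identically. We obtain vectors $\zeta_l$ in irreducible representations, with $t_l=\|\zeta_l\|^2\le\frac12$ and
$$\sum_k\psi_k(y)=\sum_{l\ge1}\|\sigma_y\zeta_l-\zeta_l\|^2 .$$

Choose integers $J_l>J_{l-1}+3$ large enough for Lemma 9. Let $\mathcal S_l$ be the sum of the $\mathcal E_{\mathbf j}$ with $\max j_i\le J_l+3$. We may regard $\zeta_l$ as a three-particle vector in the Fock space over $\mathcal S_{l-1,l}$. On this space $M$ acts by second quantized unitaries $U_y$. With $\Omega_l$ its vacuum, put
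$$\eta_l=\sqrt{1-t_l}\,\Omega_l+\zeta_l,\qquad\eta=\bigotimes_l\eta_l .$$
The Weyl operators of $\bigcup_l\mathcal S_l$ act irreducibly on the infinite tensor product space built on $\eta$ [15].

We next check continuity. Let $\Phi(f)=(\varphi(f)+\varphi^\dagger(f))/\sqrt2$ be the generator of $W(tf)$. For $f\in\mathcal S_{l-1,l}$, the vector $\Phi(f)\eta_l$ has components with one, two and four particles. It is therefore orthogonal to $\eta_l$, and
$$\|\Phi(f)\eta_l\|^2=\|\varphi(f)\eta_l\|^2+\tfrac12\|f\|^2\le2\|f\|^2 .$$
By this orthogonality, cross terms between different blocks vanish. Thus $\|(W(f)-1)\eta\|\le\sqrt2\,\|f\|$ on $\bigcup_l\mathcal S_l$. By the Weyl relations, the representation extends strongly continuously to $L^2(X)$. So $\eta$ defines a continuous pure state $\omega$ of $\mathfrak A$.

For two states of this product form,
$$d_{k,m}=2\Big(1-\prod_{k<l\le m}|(\eta_l,\eta_l')|^2\Big)^{1/2}.$$
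By Lemma 3, they are equivalent exactly when $\sum_l(1-|(\eta_l,\eta_l')|^2)<\infty$.

The state $\omega_y$ is the product state of the vectors $U_y^*\eta_l$. We have
$$1-|(\eta_l,U_y\eta_l)|^2=\min_{c\in\mathbb C}\Big[(1-t_l)|1-c|^2+\|U_y\zeta_l-c\zeta_l\|^2\Big].$$
Taking $c=1$ shows that this is at most $\|U_y\zeta_l-\zeta_l\|^2$. It is at least half of that quantity, because $t_l\le1-t_l$ and
$$\|U_y\zeta_l-\zeta_l\|^2\le2\|U_y\zeta_l-c\zeta_l\|^2+2t_l|1-c|^2 .$$
This proves the formula for $H_\omega$.

Finally, multiply all the added invariant vectors by $e^{i\theta}$, with $\theta\in[0,2\pi)$. This does not change $H_\omega$. The product criterion shows that the resulting states are inequivalent to each other and to the Fock vacuum. ∎

**Corollary 11.** *Every closed subgroup $L$ with $Z\subset L\subset M$ is the unbroken group of continuum many inequivalent non-Fock continuous pure states. No single translation can replace the pair $a,b$ in Theorem 6. There are unbroken groups that are not closed.*

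*Proof.* Let $\xi\in L^2(M/Z)$ be the distance to $L$ in a bi-invariant metric. Its stabilizer is $L$. Apply Theorem 10 with every $\psi_k$ equal to the function defined by $\xi$.

For any $y\in M$, the closure of $\langle y,Z\rangle$ is abelian and hence proper. This gives the second assertion.

For the third, define $\psi_k$ by a unit highest weight vector of spin $k!$ for $G_1$. On the circle $e^{i\theta P}$ in $G_1$,
$$\psi_k=|e^{2ik!\theta}-1|^2 .$$
The sum converges when $\theta/\pi$ is rational. Each term has mean 2 on the circle, so by Lemma 8 the sum does not converge on the whole circle. ∎

### C. Forced symmetries

**Definition 12.** A set $E\subset M$ *controls* a probability measure $\mu$ on $M$ if there is a finite positive measure $\nu$, supported on a compact subset of $E$, such that
$$\int\psi\,d\mu\le\int\psi\,d\nu\qquad\text{for all }\psi\in\Psi .$$

For $\mu=\delta_x$, this says that
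$$(1-\sigma_x)^*(1-\sigma_x)\le\int(1-\sigma_y)^*(1-\sigma_y)\,d\nu(y)$$
in every irreducible representation of $M/Z$.

For the Haar measure, by (3), it says that $E$ carries a probability measure $\nu$ with a *spectral gap*. This means that for some $\varepsilon>0$,
$$\int\|\sigma_y\xi-\xi\|^2d\nu(y)\ge\varepsilon\|\xi\|^2$$
in every non-trivial irreducible representation of $M/Z$.

**Theorem 13.** *Let $E\subset M$ be non-empty and $\sigma$-compact, and consider all continuous factor states with $E\subset H_\omega$.*

1. *A translation $x$ is unbroken in all of them if and only if $E$ controls $\delta_x$.*
2. *All of them have $H_\omega=M$ if and only if $E$ carries a probability measure with a spectral gap.*

*When either condition fails, the counterexample can be chosen pure.*

*Proof.* Let $\mu$ be $\delta_x$ in case 1 and the Haar measure in case 2.

Suppose that $E$ controls $\mu$ through $\nu$, and that $E\subset H_\omega$. The map $F_{k,m}$ is $Z$-invariant, so it is a vector in a multiple of $L^2(M/Z)$. Hence the function
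$$y\mapsto\int_M\|F_{k,m}(y^{-1}z)-F_{k,m}(z)\|^2dz$$
belongs to $\Psi$. Apply Definition 12 and (1), and let $m\to\infty$:
$$\iint d_k(y^{-1}z,z)^2\,dz\,d\mu(y)\le4\iint d_k(y^{-1}z,z)\,dz\,d\nu(y).$$
By Lemma 3, the right side tends to zero and the left side is at least $4\mu(M\setminus H_\omega)$. Hence $\mu(H_\omega)=1$. This gives $x\in H_\omega$ in case 1. By Lemma 2, it gives $H_\omega=M$ in case 2.

Conversely, suppose that $E$ does not control $\mu$. Write $E$ as an increasing union of non-empty compact sets $E_k$. The convex set
$$\mathcal C=\Big\{\psi\in\Psi:\int\psi\,d\mu=1\Big\}$$
is non-empty, since otherwise $\nu=0$ would satisfy Definition 12.

We claim that some $\psi_k\in\mathcal C$ is smaller than $2^{-k}$ on $E_k$. If not, the Hahn–Banach theorem separates $\mathcal C|_{E_k}$ from the open convex set $\{u<2^{-k}\}$ in $C(E_k,\mathbb R)$. The latter set is stable under subtraction of non-negative functions, so the separating functional is positive. After normalization it is a probability measure $\nu$ on $E_k$ with $\int\psi\,d\nu\ge2^{-k}$ for all $\psi\in\mathcal C$. By homogeneity, $E$ then controls $\mu$ through $2^k\nu$, a contradiction.

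The sum $\sum_k\psi_k$ is finite on $E$ and has infinite $\mu$-integral. In case 1 it diverges at $x$. In case 2 it diverges somewhere, by Lemma 8. Theorem 10 now provides the required pure state. ∎

The spectral gap conjecture for $M/Z$ asserts that the uniform measure on any finite set generating a dense subgroup has a spectral gap (see [16]). We also use the theorem of Breuillard and Gelander [17]: every dense subgroup of a connected semisimple Lie group contains a finitely generated dense subgroup.

**Corollary 14.** *The spectral gap conjecture for $M/Z$ holds if and only if no continuous factor state has a dense proper unbroken group.*

*Proof.* A dense $H_\omega$ contains a finite set $E$ that generates a dense subgroup. If the conjecture holds, Theorem 13 gives $H_\omega=M$. If the conjecture fails for a finite set $E$, then no measure on $E$ has a gap. Theorem 13 then gives a state with $E\subset H_\omega\ne M$. ∎

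### D. Coherent states on compact base manifolds

For any of our three groups, a distribution $\Gamma\in\mathcal S'$ defines the continuous pure state
$$\omega_\Gamma(W(f))=e^{-\|f\|^2/4+i\sqrt2\operatorname{Re}\Gamma(f)} .$$
It is equivalent to the Fock state exactly when $\Gamma$ is $L^2$-bounded [3; 4, Proposition 2.5].

Composing with the automorphism $W(f)\mapsto e^{-i\sqrt2\operatorname{Re}\Gamma'(f)}W(f)$, we see that $\omega_\Gamma\approx\omega_{\Gamma'}$ exactly when $\Gamma-\Gamma'$ is $L^2$-bounded. The unbroken group of $\omega_\Gamma$ is therefore
$$H_\Gamma=\{y:\ f\mapsto\Gamma(\lambda_yf-f)\text{ is }L^2\text{-bounded}\}.\tag{4}$$

For $SU(2)$, let $\Gamma_{\mathbf j}\in\mathcal E_{\mathbf j}$ represent the restriction of $\Gamma$ to $\mathcal E_{\mathbf j}$. The mean number of quanta with all spins at most $R$ is
$$N(R)=\sum_{\max j_i\le R}\|\Gamma_{\mathbf j}\|^2 .$$

**Theorem 15.** *Let $G=SU(2)$. A coherent state is Fock if and only if $a$ and $b$ are unbroken. Moreover, if $H_\Gamma$ is dense in $M$, then $N(R)=O(\log^2R)$.*

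*Proof.* By (4), $y\in H_\Gamma$ exactly when $\sum_{\mathbf j}\|\lambda_y\Gamma_{\mathbf j}-\Gamma_{\mathbf j}\|^2<\infty$. If $a,b\in H_\Gamma$, this sum is finite everywhere by Theorem 6, and hence bounded by Lemma 8. Integrating and using (3) gives $\sum_{\mathbf j\ne0}\|\Gamma_{\mathbf j}\|^2<\infty$. So the state is Fock. The converse is immediate from (4).

If $H_\Gamma$ is dense, choose a finite symmetric set $S\subset H_\Gamma$ that contains the identity and generates a dense subgroup. By Varjú's theorem [16, Theorem 6], there is $c>0$ such that the average over $S$ has norm at most $1-c/\log^2R$ on $V_{\mathbf j}$, for all $\mathbf j\ne0$ with $\max j_i\le R$ and all $R\ge2$. Hence
$$\frac{2c}{\log^2R}\big(N(R)-\|\Gamma_0\|^2\big)\le\frac1{|S|}\sum_{y\in S}\sum_{\mathbf j}\|\lambda_y\Gamma_{\mathbf j}-\Gamma_{\mathbf j}\|^2<\infty .\qquad∎$$

**Remark 16.** For the Dirac states of [1], $\Gamma(f)=f(p)$, equation (4) shows that $H_\Gamma$ is the stabilizer of $p\in X$. With the closure constraint, this stabilizer is a conjugate of $\Delta$. The statement in [1] that these states break every non-trivial translation thus holds only without the constraint.

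### E. Coherent states on non-compact base manifolds

Now let $G$ be $SL(2,\mathbb R)$ or $SL(2,\mathbb C)$. Here arbitrary dense subgroups can be treated, with no arithmetic hypothesis. We begin with a ping-pong estimate in the style of Powers [18]. Put $\kappa=2/\sqrt5<1$.

**Lemma 17.** *There is an open set $O\subset M^5$, meeting $G_1^5$, such that $\|\frac15\sum_j\lambda_{g_j}\|\le\kappa$ on $L^2(X)$ for all $(g_1,\dots,g_5)\in O$.*

*Proof.* Let $\mathbb H$ be the hyperbolic space of $G$, with base point $o$ and compactification $\overline{\mathbb H}$. Define $q:X\to\mathbb H$ by $q(u)=u_1o$, where $u_1$ is the first coordinate of $u$. If $y_n$ moves $o$ by less than 1, then $q(yu)$ is within distance 1 of $y_1q(u)$.

Choose five loxodromic elements of $G$ with ten distinct fixed points. Choose pairwise disjoint open neighbourhoods $D_j^+,D_j^-\subset\overline{\mathbb H}$ of their attracting and repelling points. Choose smaller open neighbourhoods $D_j$ of the attracting points, such that the 1-neighbourhood of $D_j\cap\mathbb H$ lies in $D_j^+$.

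Let $O$ consist of the tuples for which, for each $j$, the first component of $g_j$ maps $\overline{\mathbb H}\setminus D_j^-$ into $D_j$ and the last component moves $o$ by less than 1. This set is open. It contains a tuple in $G_1^5$, formed by high powers of the five chosen elements.

Let $\chi_j^\pm$ be the indicator function of $q^{-1}(D_j^\pm)$. For a tuple in $O$,
$$\lambda_{g_j}f=\lambda_{g_j}\chi_j^-f+\chi_j^+\lambda_{g_j}(1-\chi_j^-)f .$$
The $\chi_j^-$ have disjoint supports, so the first terms sum to a vector of norm at most $\sqrt5\,\|f\|$. The second terms are mutually orthogonal, so their sum obeys the same bound. ∎

Give $M$ a left-invariant Riemannian metric, and let $|x|$ be the distance from $x$ to the identity. We use the Solovay–Kitaev theorem in the form proved by Kuperberg [19, Theorem 1.2]. If a finite symmetric set $S$ generates a dense subgroup of $M$, there is a constant $C$ such that, for $t\ge1$, every $x\in M$ can be written as
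$$x=wz,\qquad|z|\le e^{-t},\qquad w\text{ a word in }S\text{ of length at most }C(t^2+|x|).\tag{5}$$

**Lemma 18.** *Suppose that $H_\Gamma$ is dense, and fix $f\in\mathcal S$. There is a constant $K$ with the following property. Let $R\ge1$ and $|x|\le R$, and let $h$ be a finite convex combination of translates $\lambda_gf$ with $|g|\le R$. Then*
$$|\Gamma(\lambda_xh-h)|\le K\big(R^2\|h\|+e^{-R}\big).$$

*Proof.* Choose $S\subset H_\Gamma$ as in (5), using [17]. By (4) and telescoping, there is $C_0$ such that every word $w$ of length $\ell$ satisfies
$$|\Gamma(\lambda_wv-v)|\le C_0\,\ell\,\|v\|\qquad(v\in\mathcal S).\tag{6}$$
For fixed $v$, the function $z\mapsto\Gamma(\lambda_zv)$ is bounded on the unit ball of $M$. Combining (5) for $t=1$ with (6) therefore gives
$$|\Gamma(\lambda_gv)|\le C_v(1+|g|)\qquad(g\in M).\tag{7}$$

Now write $x=wz$ as in (5), with $t$ large. Then $z=e^\Xi$ with $\|\Xi\|\le2e^{-t}$, and
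$$\lambda_xh-h=(\lambda_w-1)\lambda_zh+(\lambda_z-1)h .$$
By (6), the first term contributes at most $C_0C(t^2+R)\|h\|$. For the second term we use
$$\Gamma\big((\lambda_z-1)\lambda_gf\big)=\int_0^1\Gamma\big(\lambda_{e^{\tau\Xi}g}\,d\lambda(\mathrm{Ad}_{g^{-1}}\Xi)f\big)\,d\tau .$$
There is $c>0$ with $\|\mathrm{Ad}_{g^{-1}}\|\le e^{c|g|}$ for all $g$. Expand $\mathrm{Ad}_{g^{-1}}\Xi$ in a fixed basis of the Lie algebra, and apply (7) to the corresponding derivatives of $f$. This bounds the second contribution by $C_f'(1+R)e^{cR-t}$. Taking $t=(c+2)R+t_0$, with $t_0$ a large constant, proves the lemma. ∎

The last step uses two commuting factors of $M$, as in standard arguments for the cohomology of product groups [20].

**Theorem 19.** *Let $G$ be $SL(2,\mathbb R)$ or $SL(2,\mathbb C)$, and let $\Gamma\in\mathcal S'$. The following are equivalent.*

1. *$H_\Gamma$ is dense in $M$.*
2. *$H_\Gamma=M$.*
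3. *For some $c\in\mathbb C$, the functional $f\mapsto\Gamma(f)-c\int_Xf$ is $L^2$-bounded.*

*Different values of $c$ give inequivalent representations, and only $c=0$ is Fock.*

*Proof.* The implications $3\Rightarrow2\Rightarrow1$ are clear. The last assertion holds because $X$ has infinite volume.

Assume 1. Lemma 17 provides three averages of translations, $A$, $A_1$ and $A_2$, each of norm at most $\kappa$. The first uses elements of $H_\Gamma$, which is possible by density. The second uses elements of $G_1$. The third uses elements of $G_2$ and is obtained by permuting the factors. Let $r\ge1$ bound $|g|$ for all elements involved.

Fix $f\in\mathcal S$. Apply Lemma 18 to $h=A_1^mA^kf$ with $R=r(m+k+1)$, and average over the elements defining $A_1$. Since $\|h\|\le\kappa^{m+k}\|f\|$ and $e^{-1}<\kappa$, we get
$$|\Gamma(A_1^{m+1}A^kf)-\Gamma(A_1^mA^kf)|\le K_f\,(m+k+1)^2\kappa^{m+k}.\tag{8}$$
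The case $k=0$ shows that
$$\Gamma_1(f)=\lim_{m\to\infty}\Gamma(A_1^mf)$$
exists. As a pointwise limit of distributions, $\Gamma_1$ is a distribution. Summing (8) over $m$ gives
$$\Gamma_1(A^kf)-\Gamma(A^kf)\to0\qquad(k\to\infty).\tag{9}$$
Define $\Gamma_2$ in the same way from $A_2$.

We claim that $\Gamma_1$ is invariant under $M$. If $y_1=1$, then $\lambda_y$ commutes with $A_1$, and Lemma 18 gives
$$\Gamma_1(\lambda_yf-f)=\lim_m\Gamma\big((\lambda_y-1)A_1^mf\big)=0 .$$
Likewise $\Gamma_2$ is invariant under $G_1$.

Next, $\Gamma(A_2^mA_1^mf)-\Gamma(A_1^mf)$ is an average of terms $\Gamma((\lambda_x-1)A_1^mf)$ with $|x|\le rm$. By Lemma 18 it tends to zero. The same holds with the indices exchanged. Since $A_1$ and $A_2$ commute, it follows that $\Gamma_1=\Gamma_2$, which proves the claim. As $M$ acts transitively on $X$, we have $\Gamma_1(f)=c\int_Xf$ for some $c\in\mathbb C$.

Invariance gives $\Gamma_1(A^kf)=\Gamma_1(f)$, so (9) shows that $\Gamma(A^kf)\to c\int_Xf$. The elements defining $A$ lie in $H_\Gamma$, so $|\Gamma(v-Av)|\le C_1\|v\|$ for all $v\in\mathcal S$. Therefore
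$$\Big|\Gamma(f)-c\int_Xf\Big|\le\sum_{k\ge0}\big|\Gamma\big((1-A)A^kf\big)\big|\le\frac{C_1}{1-\kappa}\,\|f\| ,$$
where $C_1$ does not depend on $f$. This is statement 3. ∎

## III. Interpretation of the representations

On a compact base manifold, a coherent state with infinitely many quanta always breaks translation symmetry. If its particle number grows like a power of the spin cutoff, its unbroken group lies in a proper closed subgroup. Both statements rely on coherence. The case $L=M$ of Corollary 11 gives invariant non-Fock pure states, in which the quanta occur in invariant triples. An infinite particle number alone thus places no restriction on the closed group that survives.

On a non-compact base manifold, infinite volume allows symmetric non-Fock coherent representations. Theorem 19 shows that they form a single family, labelled by the constant value of the field. Every other coherent sector breaks at least one member of any set that generates a dense subgroup.

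Theorem 6 makes no assumption about how a state arises. It applies to any continuous pure state or factorial equilibrium state that a GFT dynamics may select.

## Conclusions

We have reduced the breaking of translation symmetry, for all continuous factor states of GFT, to a test on two translations. For $SU(2)$ we have characterized the forced translations exactly. For compact and non-compact groups, with or without the closure constraint, we have classified the symmetric coherent representations.

Our analysis is kinematical and does not impose simplicity constraints. Theorem 13 is proved only in the compact case. We have not decided whether dense proper unbroken groups exist for $SU(2)$. By Corollary 14, that question is equivalent to the spectral gap conjecture.
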